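# A short proof of the Shang–Poor noisy-interference theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shang and Poor gave sufficient conditions under which treating interference as noise achieves the sum capacity of a two-user vector Gaussian interference channel. We prove their theorem by a four-step chain. The idea is to measure every code against one fixed Gaussian system, the one claimed to be optimal. Data processing disposes of the resulting relative entropies, and what remains is affine in the input covariances. The proof needs no Gaussian extremal inequality, concavity lemma, Karush–Kuhn–Tucker (KKT) theory or matrix differentiation. It also removes two hypotheses from the theorem.

## 1. The theorem

All matrices are real, logarithms are natural, and $\{i,j\}=\{1,2\}$. A signal of block length $n$ is a random matrix with $n$ columns, and we write $M(X)=\frac1n\mathbb E\,XX^T$. The channel is

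$$
Y_i=H_iX_i+T_i,\qquad T_i=F_jX_j+Z_i .
$$

The noise $Z_i$ has i.i.d. $\mathcal N(0,I)$ columns and is independent of the inputs. The power constraints are $\operatorname{tr}M(X_i)\le P_i$, where $P_i>0$. The numbers of antennas and the ranks of $H_i,F_i$ are arbitrary. Let $C_{\rm sum}$ be the sum capacity.

Call $S=(S_1,S_2)$ *feasible* if $S_i\succeq0$ and $\operatorname{tr}S_i\le P_i$. Gaussian inputs with these covariances, with interference treated as noise, give the sum rate

$$
R(S)=\frac12\sum_i\log\frac{\det L_i(S)}{\det K_i(S)},
$$

where

$$
K_i(S)=I+F_jS_jF_j^T,\qquad L_i(S)=K_i(S)+H_iS_iH_i^T .
$$

Fix a feasible $S^*$ and abbreviate $K_i=K_i(S^*)$ and $L_i=L_i(S^*)$. As in [1], put

$$
G_i=\tfrac12F_i^T\big(K_j^{-1}-L_j^{-1}\big)F_i-\tfrac12H_i^TL_i^{-1}H_i,
$$

$$
\lambda_i=-\frac{\operatorname{tr}(G_iS_i^*)}{P_i},\qquad W_i=G_i+\lambda_iI .
$$

Given matrices $A_i$ and symmetric matrices $\Sigma_i$ of compatible sizes, put

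$$
B_i=A_i^TK_i^{-1},\qquad C_i=F_i-B_iH_i,
$$

$$
\Gamma_i=\Sigma_i-A_i^TK_i^{-1}A_i,\qquad O_i=\tfrac12C_i^T\Gamma_i^{-1}C_i .
$$

**Theorem.** *Let $S^*$ be feasible. Suppose there are $A_1,A_2,\Sigma_1,\Sigma_2$ such that, for $i=1,2$,*

- **(a)** $E_i:=\begin{pmatrix}I&A_i\\A_i^T&\Sigma_i\end{pmatrix}\succ0$;
- **(b)** $\Sigma_j\preceq I-A_i\Sigma_i^{-1}A_i^T$;
- **(c)** $C_iS_i^*=0$;
- **(d)** $W_i\succeq O_i$.

*Then $C_{\rm sum}=R(S^*)=\max_{S\text{ feasible}}R(S)$. The sum capacity is achieved by $\mathcal N(0,S_i^*)$ inputs and treating interference as noise.*

Condition (a) and $K_i\succeq I$ give $\Gamma_i\succeq\Sigma_i-A_i^TA_i\succ0$, so $O_i$ is well defined. Condition (c) is written in [1] in the equivalent form $S_i^*F_i^T=S_i^*H_i^TK_i^{-1}A_i$.

The main theorem of Shang and Poor [1, Theorem 2] is this statement with two further hypotheses: that $S^*$ maximizes $R$, and that $\operatorname{tr}S_i^*>0$.

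## 2. Previous work and what is new

The scalar case is due independently to Shang, Kramer and Chen [2], Motahari and Khandani [3], and Annapureddy and Veeravalli [4]. All three build on the side-information bound of Etkin, Tse and Wang [5].

For vector channels, Shang, Chen, Kramer and Poor [6] treated covariance constraints. Annapureddy and Veeravalli [7] treated power constraints when $S^*$ is a full-rank local maximizer, as well as symmetric channels with one antenna at each transmitter or at each receiver. Shang and Poor [1] introduced condition (d) and allowed arbitrary ranks. The monograph [8] surveys the subject.

The simplest proof of the full theorem that I know of is the one in [1]. It has four parts.

1. Bound $C_{\rm sum}$ by $\max_S R_u(S)$, where $R_u$ is the Gaussian sum rate with side information. This uses block forms of the conditional maximum-entropy inequality and the worst-additive-noise inequality [6, 9].
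2. Prove that $R_u$ is concave.
3. Verify a constraint qualification to obtain KKT multipliers for the nonconvex problem $\max R$.
4. Compute the value and gradients of $R_u$ at $S^*$, through several pages of block inversions and Woodbury identities, and match the two KKT systems.

In the full-rank case, [7] replaces part 4 by a short tangency argument. It retains parts 1 and 2 and the KKT conditions. Recent work on finite alphabets [10] also first derives a single-letter bound and then locates its maximum.

**What is new** is a proof that never forms the nonlinear bound $R_u$. The extremal inequalities in part 1 compare a code with the Gaussian input having the *code's own* covariance. That covariance is unknown, so parts 2–4 are needed to optimize over it. We instead compare every code with the Gaussian input of the *fixed* covariance $S^*$. One line of data processing and one linear regression then give an affine bound, which condition (d) controls directly. Singular covariances need no special treatment, and the optimality of $S^*$ becomes a conclusion.

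The side information is exactly that of [1, 6, 7]. Using a fixed reference law is the classical duality method for capacity bounds; see [11]. The connection between Gaussian extremal inequalities and divergence from a Gaussian of matching covariance is also well known; see [9, 12].

Beyond the elementary properties of entropy and Gaussian vectors, we use three textbook facts [13, 14].

- **Random coding.** Gaussian codebooks with interference treated as noise achieve $R(S)$ for every feasible $S$.
- **Fano's inequality.** $C_{\rm sum}\le\sup\frac1n\sum_iI(X_i;Y_i)$, where the supremum is over $n$ and over independent inputs satisfying the power constraints.
- **Data processing.** Passing two probability laws through the same channel does not increase their relative entropy.

## 3. Proof

Let $X_1,X_2$ be independent, centered, square-integrable inputs of any block length $n$, and put $S_i=M(X_i)$. For now we impose no power constraint.

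Using (a), adjoin a noise $N_i$ such that the stacked matrix $(Z_i,N_i)$ has i.i.d. $\mathcal N(0,E_i)$ columns and is independent of the inputs. Define the side information

$$
V_i=F_iX_i+N_i .
$$

The *reference system* is the same system driven by independent inputs with i.i.d. $\mathcal N(0,S_i^*)$ columns. Let $\Phi$ be any of $Y_i$, $T_i$, $V_i$, $(Y_i,V_i)$ or $(T_i,N_i)$, and let $q_\Phi$ be its Gaussian density in the reference system. With expectations taken in the actual system, define

$$
\tilde h(\Phi)=-\mathbb E\log q_\Phi(\Phi),\qquad D(\Phi)=\tilde h(\Phi)-h(\Phi).
$$

Thus $D(\Phi)$ is the relative entropy of the actual law of $\Phi$ with respect to its reference law. These quantities are finite, since each $\Phi$ is a square-integrable signal plus independent nondegenerate Gaussian noise.

We claim that

$$
\begin{aligned}
\sum_iI(X_i;Y_i)
&\overset{1}{\le}\sum_i\big[h(Y_i,V_i)-h(T_i,N_i)\big]\\
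&\overset{2}{\le}\sum_i\big[\tilde h(Y_i,V_i)-\tilde h(T_i,N_i)\big]\\
&\overset{3}{=}\sum_i\big[\tilde h(Y_i)-\tilde h(T_i)+n\operatorname{tr}(O_iS_i)\big]\\
&\overset{4}{=}nR(S^*)+n\sum_i\Big[\lambda_i(\operatorname{tr}S_i-P_i)-\operatorname{tr}\big((W_i-O_i)S_i\big)\Big].
\end{aligned}
$$

**Step 1: side information.** We have $(Y_i,V_i)=(H_iX_i,F_iX_i)+(T_i,N_i)$, and $(T_i,N_i)$ is independent of $X_i$. Hence the $i$th bracket equals $I(X_i;Y_i,V_i)$, which is at least $I(X_i;Y_i)$.

**Step 2: data processing.** By the Schur complement criterion, (b) says that $E_i-\operatorname{diag}(\Sigma_j,0)\succeq0$. Add independent centered Gaussian noise with this covariance to each column of $(V_j,0)$. The result has the law of $(F_jX_j+Z_i,N_i)=(T_i,N_i)$, in both the actual and the reference system. Therefore

$$
D(T_i,N_i)\le D(V_j)\le D(Y_j,V_j),
$$

where the second inequality discards $Y_j$. Summing over $i$ and substituting $h=\tilde h-D$ gives Step 2.

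**Step 3: regression.** Put $U_i=N_i-B_iT_i$. In both systems,

$$
V_i-B_iY_i=U_i+C_iX_i .
$$

In the reference system, a column of $U_i$ has covariance $\Gamma_i$, and its cross-covariance with the corresponding column of $T_i$ is $A_i^T-B_iK_i=0$. It is also uncorrelated with $X_i$. By joint Gaussianity, $U_i$ is independent of $(T_i,Y_i)$ in that system. Moreover, $C_iX_i=0$ there, by (c).

So, if $\varphi$ is the density of $n$ i.i.d. $\mathcal N(0,\Gamma_i)$ columns, the reference densities factor as

$$
q_{Y_i,V_i}(y,v)=q_{Y_i}(y)\,\varphi(v-B_iy),\qquad
q_{T_i,N_i}(t,w)=q_{T_i}(t)\,\varphi(w-B_it).
$$

Take logarithms and average in the actual system, where $X_i$ is centered and independent of $U_i$. The two $\varphi$ factors contribute

$$
\mathbb E\log\frac{\varphi(U_i)}{\varphi(U_i+C_iX_i)}
=\frac n2\operatorname{tr}\big(\Gamma_i^{-1}C_iS_iC_i^T\big)
=n\operatorname{tr}(O_iS_i).
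$$

This is Step 3.

**Step 4: second moments.** Put $\Delta_i=S_i-S_i^*$. The columns of $Y_i$ and $T_i$ have reference covariances $L_i$ and $K_i$. In the actual system, $M(Y_i)=L_i(S)$ and $M(T_i)=K_i(S)$. The formula for a Gaussian density gives

$$
\begin{aligned}
\tfrac2n\tilde h(Y_i)&=\log\det(2\pi eL_i)+\operatorname{tr}\big[L_i^{-1}(H_i\Delta_iH_i^T+F_j\Delta_jF_j^T)\big],\\
\tfrac2n\tilde h(T_i)&=\log\det(2\pi eK_i)+\operatorname{tr}\big[K_i^{-1}F_j\Delta_jF_j^T\big].
\end{aligned}
$$

Subtract, sum over $i$, and collect the coefficient of each $\Delta_i$:

$$
\sum_i\big[\tilde h(Y_i)-\tilde h(T_i)\big]=nR(S^*)-n\sum_i\operatorname{tr}(G_i\Delta_i).
$$

By the definitions of $\lambda_i$ and $W_i$, we have $-\operatorname{tr}(G_i\Delta_i)=\lambda_i(\operatorname{tr}S_i-P_i)-\operatorname{tr}(W_iS_i)$. This is Step 4.

**Conclusion.** By (d), $\operatorname{tr}((W_i-O_i)S_i)\ge0$. The chain therefore yields

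$$
0\le\frac1n\sum_iI(X_i;Y_i)\le R(S^*)+\sum_i\lambda_i(\operatorname{tr}S_i-P_i).
$$

This holds for inputs of any power. Letting $\operatorname{tr}S_i\to\infty$ with the other input fixed shows that $\lambda_i\ge0$. Under the power constraints, the right side is thus at most $R(S^*)$.

The same bound holds for uncentered inputs, because subtracting the means preserves mutual information and does not increase power. Fano's inequality gives $C_{\rm sum}\le R(S^*)$. Random coding gives

$$
R(S^*)\le\max_{S\text{ feasible}}R(S)\le C_{\rm sum},
$$

so all three quantities are equal. $\blacksquare$

## 4. Two by-products

Neither remark is needed for the proof.

**The auxiliary results of [1] follow from Steps 1 and 2.** These steps use only (a) and (b), and they allow any positive semidefinite reference pair $S^*$. A Gaussian log-density is quadratic, so the right side of Step 2 has the form $n\Psi_{S^*}(S)$ with $\Psi_{S^*}$ affine.

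Let $R_u(S)=\sum_iI(X_i;Y_i,V_i)$ for single-letter Gaussian inputs with covariances $S$. When the actual and reference systems coincide, $\tilde h=h$, so $\Psi_S(S)=R_u(S)$.

Choosing the reference pair to be a code's own covariances gives $C_{\rm sum}\le\max_{S\text{ feasible}}R_u(S)$, which is [1, Theorem 1]. Applying Step 2 to Gaussian inputs gives

$$
R_u(S)=\min_{S^*}\Psi_{S^*}(S).
$$

A minimum of affine functions is concave, which gives [1, Lemma 2].

**One transmit antenna per user.** Take $S_i^*=P_i$. The theorem does not require us to show first that full power is optimal. Here $W_i=0$, and (c) forces $O_i=0$, so (d) is automatic.

For example, consider the scalar channel with $H_i=1$ and $F_i=f_i\ne0$. Choose $A_i=f_i(1+f_j^2P_j)$ and $\Sigma_i=|A_i|$. Then (c) holds, and (b) reads

$$
|f_1|(1+f_2^2P_2)+|f_2|(1+f_1^2P_1)\le1 .
$$

This inequality gives $0<|A_i|<1$, and hence (a). It is the noisy-interference condition of [2–4].
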